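\documentclass[12pt,oneside]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\rd{\,\mathrm d}
\def\W{\mathcal W}
\def\F{\mathcal F}
\def\vol{\operatorname{vol}}
\def\Lip{\operatorname{Lip}}
\def\diam{\operatorname{diam}}
\def\ed{\operatorname{ed}}

\title{Bernoulli property for skew products over ergodic bases and the drift dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study skew products whose fibers carry a $C^{1+\beta}$ action of $\R^k$. If the single element given by the drift is exponentially mixing and the fiber measure is SRB for it, the skew product splits as the base times a Bernoulli shift. The base may be any ergodic system of finite entropy, and the cocycle need only be integrable. Conversely, a diffusive cocycle with zero drift and a fiber of positive entropy never give a Bernoulli system, in any rank.

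We also test the fiber hypothesis. It can be weakened to the Bernoulli property of the drift element in rank one, but not in rank two. The SRB condition cannot be dropped: we construct a nonatomic exponentially mixing measure of zero entropy, which answers a question of Dolgopyat, Kanigowski and Rodriguez Hertz.
\end{abstract}

\tableofcontents

\section{Introduction}

The Bernoulli property is a purely measure-theoretic form of randomness, whereas exponential mixing refers to a smooth structure. Dolgopyat, Kanigowski and Rodriguez Hertz \cite{DKRH} proved that the second implies the first for smooth measures, and asked what happens for general measures. Maldonado \cite{Mal} extended their theorem to SRB measures and to the limit SRB measures of Ben Ovadia and Rodriguez Hertz \cite{BORH}.

Skew products are the main testing ground for these questions. Let $f$ be an automorphism of $(X,\mu)$, let $\rho$ be a $C^{1+\beta}$ action of $\R^k$ on a closed manifold $Y$ preserving a probability measure $m$, and let $\tau\colon X\to\R^k$ be integrable. The map
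\begin{equation}\label{skew}
F(x,y)=(fx,\rho_{\tau(x)}y)
\end{equation}
preserves $\mu\times m$. The vector $\mu(\tau)$ is its drift, and $S_n\tau$, $n\in\Z$, are the Birkhoff sums.

For zero drift and $k=1$, Kalikow \cite{Kal} and Rudolph \cite{Rud} showed that a diffusive cocycle and a fiber of positive entropy give a system that is not even loosely Bernoulli. In higher rank, Dolgopyat, Dong, Kanigowski and N\'andori \cite{DDKN} disproved the Bernoulli property for algebraic fibers such as Weyl chamber flows. Smoothness matters here, since transient random walks in independent sceneries are Bernoulli \cite{dHS}.

For nonzero drift, the closest result is that of Dong and Qiao \cite[Theorem 1.1]{DQ}. They prove that $F$ is Bernoulli when $f$ is a mixing Anosov diffeomorphism, $\mu$ is Gibbs, $\tau$ is $C^{1+\beta}$, $\mu\times m$ is ergodic, and the action is locally free and satisfies exponential mixing and SRB hypotheses in all directions. Doucette \cite{Dou} treats $C^{1+\beta}$ cocycles in $\mathrm{PSL}_2(\R)$ with a nonzero exponent, over exponentially mixing bases with a smooth measure.

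We show that neither hyperbolicity of the base nor regularity of the cocycle is needed in these two theorems. We then prove that the drift condition of \cite{DQ} is necessary, and we examine how far the hypotheses on the fiber can be relaxed.

\subsection{Main results}

Throughout, $f$ is an ergodic automorphism of a Lebesgue space with finite entropy, and $0<\beta\le1$. An extension $F$ of $f$ is \textbf{relatively Bernoulli} if some isomorphism preserving the coordinate $x$ takes it to the product of $f$ and a Bernoulli shift. Such an $F$ is Bernoulli if and only if $f$ is.

\begin{definition}
Let $T$ be a $C^{1+\beta}$ diffeomorphism of $Y$. The pair $(T,m)$ has \textbf{property (M)} if $m$ is an ergodic SRB measure with a positive Lyapunov exponent and, for $m_0=m$ or for the normalized volume $m_0=\vol$, there are $C,\gamma,r>0$ with
\begin{equation}\label{mix}
\Big|\int g\circ T^n\cdot h\rd m_0-m(g)\,m_0(h)\Big|\le Ce^{-\gamma n}\|g\|_{C^r}\|h\|_{C^r}
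\quad(n\ge0,\ g,h\in C^r).
\end{equation}
\end{definition}

The two choices of $m_0$ are the two alternatives of \cite[Theorem 1.1]{DQ}, imposed on one map only.

\begin{theorem}\label{A}
Let $(T,m)$ have property (M). Let $F(x,y)=(fx,\Phi_xy)$, where $\Phi_x$ is a measurable family of $C^1$ diffeomorphisms preserving $m$, and write $F^n(x,y)=(f^nx,\Phi^n_xy)$. Suppose that for almost every $x$,
\begin{equation}\label{shadow}
\log\Lip(\Phi_x^n\circ T^{-n})=o(|n|)\qquad(n\to\pm\infty).
\end{equation}
Then $(F,\mu\times m)$ is ergodic and relatively Bernoulli.

In particular, this holds for \eqref{skew} with any $\tau\in L^1(\mu)$, provided that $(\rho_{\mu(\tau)},m)$ has property (M).
\end{theorem}

Since the cocycle is only measurable, Oseledets' theorem gives a noncommutative application. For $d=2$ it contains the theorem of \cite{Dou}, whose bases are Bernoulli by \cite{DKRH}.

\begin{corollary}\label{SL}
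Let $\Gamma<\mathrm{SL}_d(\R)$ be a cocompact lattice, and let $A\colon X\to \mathrm{SL}_d(\R)$ be measurable, with $\log\|A\|\in L^1(\mu)$ and a nonzero Lyapunov exponent. Then $(x,y)\mapsto(fx,A(x)y)$ is relatively Bernoulli on $X\times \mathrm{SL}_d(\R)/\Gamma$, with Haar measure in the fiber.
\end{corollary}

We turn to zero drift. Weakening a definition of \cite{Rud}, we call $\tau$ \textbf{asymptotically Brownian in a subspace $V\subset\R^k$} if, on an extension of $(X,\mu)$, there is a centered Brownian motion $B$ whose covariance has range $V$ and such that $S_n\tau-B(n)=o(\sqrt n)$ almost surely as $n\to+\infty$.

\begin{theorem}\label{B}
Let $\tau$ be asymptotically Brownian in $V$, and suppose that $h_m(\rho_v)>0$ for some $v\in V$. Then the skew product \eqref{skew} is not Bernoulli.
\end{theorem}

No mixing, SRB or algebraic assumption is made here. The phase transition observed in \cite{DQ} for Weyl chamber flows therefore occurs in their whole setting.

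\begin{corollary}\label{dich}
Let $f$ be a topologically mixing Anosov diffeomorphism, $\mu$ the equilibrium state of a H\"older potential, and $\tau$ a H\"older cocycle. Suppose that $(\rho_t,m)$ has property (M) for all $t\ne0$. Then \eqref{skew} is Bernoulli if and only if $\mu(\tau)\neq0$.
\end{corollary}

If $\tau$ is constant and $F$ is Bernoulli, then so is its factor $\rho_{\mu(\tau)}$. The best conceivable criterion would thus assume only that $\rho_{\mu(\tau)}$ is Bernoulli. Its validity depends on the rank.

\begin{theorem}\label{C}
\begin{itemize}
\item[(a)] Let $k=1$, $\tau\in L^1(\mu)$ and $\mu(\tau)\ne0$. If $(\rho_{\mu(\tau)},m)$ is Bernoulli, then \eqref{skew} is relatively Bernoulli.
\item[(b)] There are a locally free $C^\infty$ action $\rho$ of $\R^2$ on a closed manifold, an invariant measure $m$, and a $C^\infty$ cocycle $\tau$ over a hyperbolic automorphism of $(\mathbb T^2,\mathrm{Leb})$, such that $\mu(\tau)\neq0$ and $(\rho_{\mu(\tau)},m)$ is Bernoulli, but \eqref{skew} is not Bernoulli.
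\end{itemize}
\end{theorem}

Nor can the SRB condition be removed.

\begin{theorem}\label{D}
\begin{itemize}
\item[(a)] Smale's horseshoe carries a nonatomic invariant measure of zero entropy that is exponentially mixing for H\"older observables.
\item[(b)] Some $C^\infty$ flow without fixed points on a closed manifold has an exponentially mixing invariant measure for which the time-one map is not Bernoulli.
\end{itemize}
\end{theorem}

It is asked in \cite[\S1.2]{DKRH} whether a nonatomic exponentially mixing measure must have positive entropy, be $K$, or be Bernoulli. Part (a) answers these three questions negatively. Part (b), with $\tau\equiv1$, shows that Theorem \ref{A} and \cite[Theorem 1.1]{DQ} fail without the SRB condition.

\begin{remark}
The measures in Theorems \ref{C}(b) and \ref{D} are built on horseshoes. We do not know whether Theorem \ref{C}(b) can occur with $m$ smooth. The companion question of \cite{DKRH} on topological entropy is not addressed.
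\end{remark}

\subsection{Structure of the paper}

Background is collected in \S\ref{prelim}. Theorem \ref{A} and Corollary \ref{SL} are proved in \S\ref{bern}, and Theorem \ref{B} and Corollary \ref{dich} in \S\ref{zero}. Theorems \ref{C} and \ref{D} occupy \S\ref{rank} and \S\ref{srb}.

\section{Preliminaries}\label{prelim}

Put $D=\dim Y$. We write $\alpha_{|C}$ for the normalized restriction of a measure, and $K$ for constants that may change from line to line. By compactness there is $L$ with
\begin{equation}\label{lip}
\Lip(\rho_t)\le e^{L(1+|t|)},\qquad d(\rho_ty,y)\le L|t|.
\end{equation}
Mollifying at an exponentially small scale shows that \eqref{mix} holds with Lipschitz norms, for a smaller $\gamma$. We use it in that form.

For $p\in Y$, the function $t\mapsto m(B(p,t))$ is differentiable almost everywhere. A partition $Q$ generated by finitely many balls $B(p_i,t_i)$ with such radii is called \textbf{regular}. The function $b(y)=\min_i|d(y,p_i)-t_i|$ then satisfies
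\begin{equation}\label{reg}
B(y,b(y))\subset Q(y),\qquad m(b\le t)\le Kt .
\end{equation}
There are refining sequences of regular partitions with diameters tending to zero.

\paragraph{Ornstein theory.} Factors, increasing limits and $\bar d$-limits of Bernoulli processes are Bernoulli. A flow with a Bernoulli time-$t$ map, $t\neq0$, is a factor of the shift flow of the Poisson process on $\R$ \cite{Orn,OW}. Its cross-sections are loosely Bernoulli, and so are their factors \cite{ORW}.

Let $F$ be a skew product over $f$ and $Q$ a finite partition of the fiber. Let $Q_j$ be the $Q$-symbol at time $j$. For $N\ge1$ put
\[
\Delta_N(n)=\mathbb E\,\bar d\Big(\operatorname{law}\big((Q_j)_{0\le j<n}\mid x,(Q_j)_{j\le -N}\big),\ \operatorname{law}\big((Q_j)_{0\le j<n}\mid x\big)\Big),
\]
where $\bar d$ is the transport distance for the normalized Hamming metric. The partition is \textbf{relatively very weak Bernoulli} (relatively vwB) if $\Delta_1(n)\to0$. By stationarity $\Delta_1(n+N-1)\le\Delta_N(n)+N/n$, so it is enough to check that
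\begin{equation}\label{gap}
\lim_{N\to\infty}\limsup_{n\to\infty}\Delta_N(n)=0 .
\end{equation}

\begin{theorem}[\cite{Tho,Tho2,Rah,Kie}]\label{thou}
Let $F$ be ergodic.
\begin{itemize}
\item[(a)] Among partitions into a given number of sets, the relatively vwB ones form a closed set in the partition metric.
\item[(b)] If $h(F)<\infty$ and a refining sequence of relatively vwB partitions generates the $\sigma$-algebra of the fiber, then $F$ is relatively Bernoulli.
\end{itemize}
\end{theorem}

\begin{lemma}\label{auto}
If a sequence of partitions as in Theorem \ref{thou}(b) exists, then $F$ is ergodic. If the fiber is $Y$ and $\limsup\frac1n\log\Lip\Phi^n_x\le C$ almost surely, then $h(F)<\infty$.
\end{lemma}

\begin{proof}
Let $g=1_{B\times A}$, where $A$ is an atom of one of the partitions. Its Birkhoff limit $g^*$ is a function of $x$ and $(Q_j)_{j<0}$. The conditional expectations of $\frac1nS_ng$ given these data and given $x$ alone differ by at most $\Delta_1(n)$ in $L^1$. Hence $g^*$ depends only on $x$, and is constant. This proves ergodicity.

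Let $Q$ be regular, and cut $Y$ into $O(e^{D(C+1)n})$ cells of diameter at most $e^{-(C+1)n}$. By \eqref{reg}, the point $x$ and the cell of $y$ predict each $Q_j$, $j<n$, with error probability $o(1)$. Fano's inequality gives $h(F)\le h(f)+D(C+1)$.
\end{proof}

\paragraph{Pesin theory.} Let $\nu$ be an ergodic measure of a $C^{1+\beta}$ diffeomorphism $T$ with $u\ge1$ positive exponents, all larger than $\lambda>0$. Let $E^u\oplus E^{cs}$ be the splitting into positive and nonpositive exponents. We use two standard facts; see \cite{BP,LS,LY}, and \cite{Bro} for the regularity $C^{1+\beta}$.
\begin{itemize}
\item[(P1)] For each $\epsilon>0$ there are a measurable $\ell\ge1$ with $\ell\circ T\le e^\epsilon\ell$, and linear maps $L_z\colon\R^u\times\R^{D-u}\to T_zY$ taking the factors to $E^u(z)$ and $E^{cs}(z)$, such that $\|L_z^{\pm1}\|\le\ell(z)$ and
\[
L_{Tz}^{-1}\,D_zT\,L_z=A^u_z\oplus A^{cs}_z,\qquad \|(A^u_z)^{-1}\|\le e^{-\lambda},\quad\|A^{cs}_z\|\le e^{\epsilon}.
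\]
\item[(P2)] There is a measurable partition $\xi$, refined by $T^{-1}\xi$, such that almost every atom $\xi(y)$ lies in a compact embedded $C^1$ disk of the unstable manifold, $\diam T^{-n}\xi(y)\le C(y)e^{-\lambda n}$, and $H_\nu(T^{-1}\xi\mid\xi)=h_\nu(T)$.
\end{itemize}
The measure is SRB if its conditional measures $\nu^\xi_y$ are absolutely continuous on these disks. Its entropy is then positive \cite{LS}.

\section{Bernoulli property}\label{bern}

In this section $(T,m)$ has property (M). The strategy comes from \cite{DKRH,Mal}: mixing brings unstable disks exponentially close, and this beats the growth in the center. We work with the single map $T$ and replace their fake foliations by an explicit coupling kernel. The resulting matching is exponentially accurate, so it survives every perturbation satisfying \eqref{shadow}.

\subsection{Matching in the fiber}

Fix $0<\kappa<\lambda/2$ and apply (P1) with $\epsilon=\beta\kappa/100$. Put
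\[
r=e^{-\kappa n},\qquad s=r^{2/3},\qquad S=r^{1/2},\qquad d_n(z,z')=\max_{0\le j\le n}d(T^jz,T^jz').
\]
Let $\W=\W_{n,\kappa}$ be the transport distance for the metric $\min\{1,r^{-1/4}d_n\}$. It is jointly convex and bounded by the total variation distance.

Let $\eta>0$ be small, and consider a chart with values in $\R^u\times\R^{D-u}$, with sup norms. A point $z=(z^u,z^{cs})$ is \textbf{adapted} if $E^u(z)$ and $E^{cs}(z)$ are graphs of linear maps of norm at most $\eta$ over the two factors. A \textbf{horizontal disk} $V$ is a $C^1$ graph of slope at most $2\eta$ over a ball of $\R^u$. We give it the Lebesgue measure of $\R^u$, and let $J_V$ be the Jacobian of $T^n|_V$ from this measure to Riemannian $u$-volume. Let $\omega$ be the volume of the Euclidean unit $u$-ball. Constants in $O(\eta)$ depend only on $D$.

\begin{lemma}\label{graph}
Fix $l$ and a compact subset of the chart. Let $z$ be an adapted point of this set with $\ell(z)\le l$. Let $V$ be a horizontal disk over $B(z^u,r^{1/4})$, at vertical distance at most $r$ from $z$. Put
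\[
V^*(z)=\{z'\in V: d_n(z,z')\le2S\},\qquad
V(z)=\{z'\in V: d_n(z,z')\le S,\ d(T^nz,T^nz')\le s\}.
\]
Uniformly in $z$ and $V$, as $n\to\infty$:
\begin{itemize}
\item[(a)] $T^nV(z)$ has $u$-volume $(1+o(1))\omega s^u$, and $T^nV^*(z)$ meets every ball of radius $s$ in $u$-volume at most $(1+o(1))\omega s^u$;
\item[(b)] $J_V=(1+O(\eta)+o(1))J(z)$ on $V^*(z)$, where $J(z)$ does not depend on $V$;
\item[(c)] $|z'^u-z^u|\le2\eta r$ for $z'\in V(z)$ and large $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $R=r^{1/3}$, $\theta=r^{\beta/4}$ and $\bar\ell=le^{\epsilon n}=lr^{-\beta/100}$. Let $T_j$ be the map $T$ in the charts $\exp\circ L$ at $T^jz$ and $T^{j+1}z$, and let $A_j=D_0T_j$. For $j<n$ and $|w|\le KR$,
\[
\|D_wT_j-A_j\|\le K\bar\ell^{\,3}R^\beta\le\theta .
\]
In the first chart, the part of $V$ over $\{|w^u|\le R\}$ is the graph of a map $\varphi_0$ with slope $\sigma_0\le K$ and height $h_0=|\varphi_0(0)|\le Kr$. Given $\varphi_j$, let $G_j(w^u)$ be the $u$-coordinate of $T_j(w^u,\varphi_j(w^u))$. Then $DG_j=A^u_j+O(\theta)$ and $|G_j(0)|\le\theta h_j$, so $G_j$ expands by $e^{\lambda/2}$ and its image covers the ball of radius $R$. The graph transform thus gives $\varphi_{j+1}$ on the same ball, with
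\[
\sigma_{j+1}\le e^{-\lambda/2}\sigma_j+K\theta,\qquad h_{j+1}\le e^{2\epsilon}h_j .
\]
Hence $\sigma_n\le K\theta$ and $h_j\le Kre^{2\epsilon j}$. Since $\bar\ell S=o(R)$, the orbits of points of $V^*(z)$ stay on these graphs.

In normal coordinates at $T^nz$, the last graph is the image of $e\mapsto e+\psi(e)$. Here $e$ ranges over a subset of $E^u(T^nz)$ containing the ball of radius $R/\bar\ell\gg s$, while $\Lip\psi\le K\bar\ell^{\,2}\theta=o(1)$ and $|\psi(0)|\le\bar\ell h_n=o(s)$. So the graph meets every $s$-ball in volume at most $(1+o(1))\omega s^u$, with asymptotic equality for $B(T^nz,s)$.

A point of the last graph in $B(T^nz,s)$ has preimages $w_j$ on the earlier graphs, and
\[
|w_j^u|\le e^{-\lambda(n-j)/2}\bar\ell s+K\theta re^{2\epsilon j},\qquad |w^{cs}_j|\le h_j+K|w_j^u| .
\]
The corresponding $z'\in V$ has $d_n(z,z')\le K\bar\ell^{\,2}s\le S$, so it lies in $V(z)$. This proves (a). At $j=0$ we get $w_0^u=o(r)$ and $w_0=O(r)$. Thus $z'-z$ is within $o(r)$ of $E^{cs}(z)$, which gives (c).

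Finally, $J_V$ is a product of three terms. The passage from $V$ to $w_0^u$ is, up to $o(1)$, the projection along $E^{cs}(z)$ followed by $L_z^{-1}$. Its Jacobian is $1+O(\eta)+o(1)$ times a number depending only on $z$. The maps $G_j$ contribute $(1+O(n\theta))\prod|\det A_j^u|$. The volume element of the last graph is $1+o(1)$ times the Jacobian of $L_{T^nz}|_{\R^u}$. This proves (b).
\end{proof}

\begin{lemma}\label{cubes}
For large $n$ there are disjoint cubes $C$ of side $r$, in finitely many charts independent of $n$, with the following properties. The concentric cubes $C^-$ of side $(1-6\eta)r$ have total $m$-measure $1-O(\eta)$, and
\begin{equation}\label{local}
\sum_C\int_C\W\big((m^\xi_y)_{|C},\vol_{|C}\big)\rd m(y)\le O(\eta)+o(1).
\end{equation}
\end{lemma}

\begin{proof}
By Lusin's theorem there are finitely many charts with disjoint domains, containing compact sets $Y_i$ of adapted points of total measure at least $1-\eta$. In each chart take a grid of side $r$ and keep the cubes meeting $Y_i$. Averaging over translations of the grid, we can make the cubes $C^-$ cover all but a proportion $6D\eta$ of $Y_i$.

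Let $\Lambda=Y_i\cap\{\ell\le l\}$, and let $W\supset\xi(y)$ be the disk of (P2). Almost every $y\in Y_i$ is a density point of $\Lambda\cap W$ in $W$ for some $l$. It is also a Lebesgue point of the density of $m_y^\xi$, with positive value. Fix such a $y$, and a large $n$ for which $y\in C^-$. Near $y$ the disk $W$ is horizontal, so $W\cap C$ is a graph over the whole $u$-face of $C$. Its normalized Lebesgue measure is $o(1)$-close to $(m_y^\xi)_{|C}$ in total variation.

Let $W'$ consist of the points of $W\cap C\cap\Lambda$ lying over the $u$-face of $C^-$. It has relative measure $1-O(\eta)-o(1)$ in $W\cap C$. For a plane $V=\R^u\times\{\text{const}\}$ meeting $C$, put
\[
\mathsf k(z,z')=\frac{J_W(z)}{\omega s^u}\,1_{W'}(z)\,1_{V(z)}(z').
\]
For $z\in W'$, Lemma \ref{graph}(c) gives $V(z)\subset C$. Parts (a) and (b), applied to $V$ and $W$, give $\int \mathsf k(z,z')\rd z'=1+O(\eta)+o(1)$.

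Now fix $z'$ and suppose that $\mathsf k(z_0,z')>0$. Every $z$ with $\mathsf k(z,z')>0$ lies in $W^*(z_0)$ and has $T^nz\in B(T^nz',s)$. By (a), $\int \mathsf k(z,z')\rd z\le1+o(1)$.

Therefore a multiple of $\mathsf k$ of mass $1-O(\eta)-o(1)$ extends to a coupling of the normalized Lebesgue measures on $W\cap C$ and $V\cap C$. Where $\mathsf k>0$ we have $d_n\le S=o(r^{1/4})$. Averaging over $V$ bounds the integrand of \eqref{local} at $y$ by $O(\eta)+o(1)$. Fatou's lemma completes the proof.
\end{proof}

\begin{proposition}\label{match}
For every $\varepsilon\in(0,1)$ there is $\kappa>0$ such that
\[
\lim_{n\to\infty}\int\W_{n,\kappa}\big(T^{\lfloor\varepsilon n\rfloor}_*m^\xi_y,\,m\big)\rd m(y)=0 .
\]
\end{proposition}

\begin{proof}
For a probability measure $\alpha$, let $\bar\alpha$ be obtained by spreading the mass of each cube $C$ according to $\vol_{|C}$. For $p\geq0$, the measures $T^p_*m_y^\xi$ are mixtures of $\xi$-conditional measures, and their average is $m$. So \eqref{local} and convexity give, uniformly in $p$,
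\begin{equation}\label{spread}
\int\W\big(T^p_*m^\xi_y,\overline{T^p_*m^\xi_y}\big)\rd m(y)+\sum_Cm(C)\,\W(m_{|C},\vol_{|C})\le O(\eta)+o(1).
\end{equation}

First take $\kappa=\kappa_0<\min\{\lambda/2,\gamma/(D+3)\}$. Choose $1_{C^-}\le h_C\le1_C$ with $\Lip h_C\le K/r$. The cubes with $m_0(h_C)<r^{D+1}$ have total $m$-measure $O(\eta)+o(1)$, and we discard them. For the others put $\nu_C=h_Cm_0/m_0(h_C)$. For either choice of $m_0$, \eqref{spread} shows that $m_y^\xi$ is, on average over $y$, within $\W$-distance $O(\eta)+o(1)$ of a mixture of the $\nu_C$. By \eqref{mix},
\[
|\nu_C(g\circ T^n)-m(g)|\le Ke^{-\gamma n}r^{-D-3}=o(1)\qquad\text{if }|g|\le1,\ \Lip g\le r^{-1/4}.
\]
Apply Kantorovich duality and let $\eta\to0$. We find that $T^n_*m_y^\xi$ and $m$ can be coupled within distance $e^{-\kappa_0n/4}$, outside an event whose mean probability tends to zero.

Now take $\kappa=\varepsilon\kappa_0/8$, and use this coupling at time $p=\lfloor\varepsilon n\rfloor$. Since $e^{-\kappa_0p/4}=o(r)$, the two points lie in the same cube with mean probability $1-O(\eta)-o(1)$. Hence the mean total variation distance between $\overline{T^p_*m_y^\xi}$ and $\bar m$ is $O(\eta)+o(1)$. Apply \eqref{spread} and let $\eta\to0$.
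\end{proof}

\subsection{Proof of Theorem \ref{A}}

Fix a regular partition $Q$ and a point $x$ satisfying \eqref{shadow}. By (P2),
\[
\diam\Phi_x^{-j}\xi(y)\le C(y)e^{-\lambda j+o(j)}.
\]
By \eqref{reg} and the Borel--Cantelli lemma, almost every $y$ has $b(\Phi_x^{-j}y)>j^{-2}$ for large $j$. Let $E_{x,N}$ be the union of the atoms of $\xi$ on which all symbols $Q_j$, $j\le-N$, are constant. It follows that $m(E_{x,N})\to1$ as $N\to\infty$.

Let $\delta_n(x,y)$ be the $\bar d$-distance between the laws of $(Q_j)_{0\le j<n}$ under $m^\xi_y$ and under $m$. Conditioning further on $\xi$ and using convexity, we get
\[
\Delta_N(n)\le\int m(E_{x,N}^c)\rd\mu(x)+\iint\delta_n\rd m\rd\mu .
\]
Fix $\varepsilon>0$. Proposition \ref{match} couples $z\sim m^\xi_y$ and $z'\sim m$ so that, with mean probability $1-o(1)$, we have $d(T^jz,T^jz')\le e^{-\kappa n/4}$ for $\varepsilon n\le j\le n$. For these $j$, \eqref{shadow} gives
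\[
d(\Phi^j_xz,\Phi^j_xz')\le e^{-\kappa n/4+o(n)} .
\]
Since $\Phi_x^jz'$ has law $m$, \eqref{reg} shows that the two symbols differ with probability $o(1)$. Thus $\limsup_n\int\delta_n\rd m\le\varepsilon$ for every $\varepsilon$, and \eqref{gap} follows. Lemma \ref{auto} and Theorem \ref{thou}(b) show that $F$ is ergodic and relatively Bernoulli.

For \eqref{skew} take $T=\rho_{\mu(\tau)}$. Then $\Phi^n_x\circ T^{-n}=\rho_{S_n\tau(x)-n\mu(\tau)}$, and \eqref{shadow} follows from \eqref{lip} and the ergodic theorem. \qed

\begin{proof}[Proof of Corollary \ref{SL}]
As in \cite{Dou}, we first straighten the Oseledets splitting. Choose a measurable $P(x)\in\mathrm{SL}_d(\R)$ whose columns are, up to a common scalar, orthonormal bases of the successive Oseledets spaces. The map $(x,y)\mapsto(x,P(x)^{-1}y)$ replaces $A$ by the block diagonal cocycle $B(x)=P(fx)^{-1}A(x)P(x)$. Let $a\neq0$ be the diagonal matrix of the exponents. By Oseledets' theorem,
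\[
\log\|\operatorname{Ad}(B^n(x)e^{-na})\|=o(|n|).
\]
For the metric induced by a right-invariant one, this is \eqref{shadow} with $T$ the translation by $e^a$. This translation preserves a smooth measure, has a positive exponent, and is exponentially mixing \cite{BEG}. So Theorem \ref{A} applies.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{zero}

If $F$ were Bernoulli, its names could be guessed without knowing $y$. We exclude this by a count over binary trees of times, an idea going back to Kalikow \cite{Kal}; see also \cite{Rud,Aus,DDKN}. Independence in the fiber is replaced by entropy conditioned on a cone.

Choose linear coordinates in which $v=e_1$. For $0<\gamma\le1$, a finite partition $Q$ and $t\in\Z^k$, put
\[
\mathcal C=\{a\in\R^k:|a-a_1e_1|\le\gamma a_1\},\quad
\F_t=\bigvee_{a\in\Z^k\cap(t-\mathcal C)}\rho_a^{-1}Q,\quad
Q^R=\bigvee_{j=1}^R\rho_{je_1}^{-1}Q .
\]

\subsection{Entropy conditioned on a cone}

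\begin{lemma}\label{cone}
There are a regular $Q$ and $\gamma,c>0$ such that, for all large $R$, the set
\[
E=\{y: m(Q^R(y)\mid\F_0)(y)\le e^{-cR}\}
\]
has measure at least $c$.
\end{lemma}

\begin{proof}
Let $T=\rho_{e_1}$, and let $\nu$ be a typical $T$-ergodic component of $m$ with entropy $h>0$. By Ruelle's inequality it has a positive exponent, so (P2) provides $\xi$ and $\lambda$. Fix a refining sequence of regular partitions with diameters tending to zero. Since $H_\nu(T^{-1}\xi\mid\xi)=h$ is finite, some member $Q$ has $H_\nu(T^{-1}\xi\mid\xi\vee T^{-1}Q)\le h/2$. Then
\[
Rh=H_\nu(T^{-R}\xi\mid\xi)\le H_\nu(Q^R\mid\xi)+\sum_{j=1}^RH_\nu(T^{-j}\xi\mid T^{-j+1}\xi\vee T^{-j}Q),
\]
so $H_\nu(Q^R\mid\xi)\ge Rh/2$.

Take a rational $\gamma<\lambda/(2L)$. By \eqref{lip}, $\diam\rho_a\xi(y)$ decays exponentially in $|a|$ for $a\in\Z^k\cap-\mathcal C$. By \eqref{reg}, $m$-almost every $y$ has $b(\rho_ay)>|a|^{-k-1}$ for all but finitely many $a\in\Z^k$. The same then holds $\nu$-almost everywhere. Hence, on a $\xi$-measurable set of $\nu$-measure arbitrarily close to one, $\xi\vee\F_0$ agrees with the join of $\xi$ and a finite partition independent of $R$. Therefore
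\[
H_\nu(Q^R\mid\F_0)\ge H_\nu(Q^R\mid\xi\vee\F_0)\ge Rh/2-o(R).
\]

One of the countably many pairs $(Q,\gamma)$ serves a set of components of positive measure. Concavity of entropy and Fatou's lemma give $\liminf R^{-1}H_m(Q^R\mid\F_0)>0$. The conditional information exceeds $R\log|Q|+t$ with probability at most $e^{-t}$. So it is at least $cR$ on a set of measure $c$, for some $c>0$.
\end{proof}

Fix these $Q,\gamma,c$. For an atom $w$ of $Q^R$, the set $E\cap w$ belongs to $\F_{Re_1}$, and $m(E\cap w\mid\F_0)\le e^{-cR}$. Also $\F_t\subset\F_{t'}$ if $t'-t\in\mathcal C$. Conditioning successively, we obtain for any atoms $w_l$ and lattice points $t^l$
\begin{equation}\label{prod}
m\Big(\bigcap_{l=1}^M\rho_{t^l}^{-1}(E\cap w_l)\Big)\le e^{-cRM}\qquad\text{if all }t^{l+1}-t^l-Re_1\in\mathcal C .
\end{equation}

\subsection{Chains of times}

Put $\delta=\gamma/20$. A power of two $\ell$ is \textbf{straight at $x$} if
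\[
|S_j\tau(x)-j\ell^{-1/2}e_1|\le\delta\sqrt\ell\qquad(0\le j\le2\ell).
\]
Since $e_1\in V$, the event $\sup_{t\le2}|B(t)-te_1|\le\delta/2$ has a probability $p>0$. Brownian scaling is ergodic, so almost surely $2^{-q/2}B(2^q\,\cdot)$ lies in this event for a set of $q$ of density $p$. For large such $q$, the scale $2^q$ is straight.

Let $G$ be the set of $x$ that have, for every $q\ge q_0$, at least $pq/3$ straight scales in $[2^q/\delta,\,2^{\lfloor3q/2\rfloor-1}]$. Then $\mu(G)\to1$ as $q_0\to\infty$. Put
\[
q_{j+1}=\lfloor3q_j/2\rfloor,\qquad n_j=2^{q_j},\qquad N=n_J .
\]
Fix $x$ and a set $A\subset\{0\le i<N:f^ix\in G\}$. A \textbf{$0$-chain at $i$} is $\{i\}$, where $i\in A$. A \textbf{$(j+1)$-chain at $i$} is the union of a $j$-chain at $i$ and a $j$-chain at $i'$, where $i'-i\in[\ell/2,\ell)$ for some $\ell\in[n_j/\delta,n_{j+1}/2]$ that is straight at $f^ix$. By induction, a $j$-chain at $i$ has $2^j$ elements and lies in $[i,i+n_j)$.

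\begin{lemma}\label{chain}
If $|A|>48N/(pq_0)$, then $A$ contains a $J$-chain.
\end{lemma}

\begin{proof}
Let $A_j$ be the set of times at which there is a $j$-chain. If $i\in A_j\setminus A_{j+1}$, then $[i+\ell/2,i+\ell)$ misses $A_j$ for at least $pq_j/3$ scales $\ell$. This interval lies in a maximal interval $I$ of $[0,2N)\setminus A_j$, with $\ell/2\le|I|$ and $0<\min I-i\le\ell/2$. Summing over the dyadic $\ell$, a given $I$ arises from at most $2|I|$ pairs $(i,\ell)$. Hence $|A_j\setminus A_{j+1}|\le12N/(pq_j)$. As $\sum_j1/q_j\le4/q_0$, the set $A_J$ is nonempty.
\end{proof}

Put $R=q_0^2$, and let $t_i\in\Z^k$ be the coordinatewise integer part of $S_i\tau(x)$. Two elements $i<i'$ of a chain lie in different halves of some subchain, at a time $i_0$ and with a scale $\ell\ge n_0$. Then $i-i_0\le\delta\ell$ and $\ell/2\le i'-i_0\le2\ell$. For large $q_0$, straightness shows that $t_{i'}-t_i-Re_1$ is within $3\delta\sqrt\ell$ of $\sigma\sqrt\ell\,e_1$, for some $\sigma\in[\frac12-\delta,2]$. Hence
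\begin{equation}\label{order}
t_{i'}-t_i-Re_1\in\mathcal C,\qquad|t_{i'}-t_i|\le\ell .
\end{equation}

\subsection{Conclusion}

\begin{lemma}\label{guess}
Suppose that $F$ is Bernoulli, and let $P$ be a regular partition. For each $N$ there is a joint law of $(x,y)\sim\mu\times m$ and $\Omega\in P^N$, with $\Omega$ independent of $y$, such that
\[
\mathbb E\,\#\{0\le i<N:\Omega_i\ne P(\rho_{S_i\tau(x)}y)\}=o(N).
\]
\end{lemma}

\begin{proof}
With probability $1-o(1)$ we have $\Lip\rho_{S_i\tau}\le e^{N^{2/3}}$ for all $i<N$. Let $\mathcal D$ be a partition of $Y$ into $e^{o(N)}$ cells of diameter at most $e^{-2N^{2/3}}$.

Take $(x,y')\sim\mu\times m$, and let $(\zeta_i)$ be its name for an independent generator of $F$. Given $\varepsilon>0$, the $P$-symbol at time $i$ is a fixed function of $\zeta_{i-M},\dots,\zeta_{i+M}$ outside an event of probability $\varepsilon$, for some $M$. Given $\mathcal D(y')$, the law of $(\zeta_i)_{-M\le i<N+M}$ has mean relative entropy at most $\log|\mathcal D|=o(N)$ with respect to the product law.

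Marton's inequality \cite{Mar} states that a law of relative entropy $H$ with respect to an $n$-fold product measure is within $\bar d$-distance $\sqrt{H/2n}$ of it. So there is a sequence $\zeta'$, independent of $\mathcal D(y')$, which differs from $\zeta$ in $o(N)$ places on average. Coding $\zeta'$ gives a word $\Omega$ that differs from the $P$-name of $(x,y')$ in $\varepsilon N+o(N)$ places on average.

Finally draw $y$ from $m_{|\mathcal D(y')}$, conditionally independently of everything else. Then $(x,y)\sim\mu\times m$, and $y$ is independent of $\Omega$. By \eqref{reg}, the names of $(x,y)$ and $(x,y')$ differ in $o(N)$ places on average. Let $\varepsilon\to0$ slowly.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Suppose that $F$ is Bernoulli. Fix a large $q_0$. Take a regular $P$ so fine that $\rho_t$ maps its atoms to sets of diameter at most $R^{-3}$ whenever $|t|\le R+k$. Apply Lemma \ref{guess} with $N=n_J$ and $J\to\infty$. Let $A$ be the set of $i<N$ such that
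\[
\Omega_i=P(\rho_{S_i\tau(x)}y),\quad f^ix\in G,\quad\rho_{t_i}y\in E,\quad\min_{1\le j\le R}b(\rho_{t_i+je_1}y)>R^{-2}.
\]
Each $\rho_{t_i}y$ has law $m$, so
\[
\mathbb E|A|/N\ge c-\mu(G^c)-K/R-o(1)\ge c/2 .
\]
By Lemma \ref{chain}, with probability at least $c/5$ the set $A$ contains a $J$-chain and $\max_{i<N}|t_i|\le N$.

Let $\sigma_i$ be $S_i\tau(x)-t_i$, rounded down to the lattice $R^{-3}\Z^k$. For $i\in A$, any $z\in\Omega_i$ and $1\le j\le R$, \eqref{lip} gives
\[
d(\rho_{je_1-\sigma_i}z,\rho_{t_i+je_1}y)\le KR^{-3}<R^{-2}.
\]
So the atom $Q^R(\rho_{t_i}y)$ is determined by $\Omega_i$ and $\sigma_i$.

We count the possible lists $(i,t_i,\sigma_i)$ along a $J$-chain. The first pair $(i,t_i)$ has at most $(3N)^{k+1}$ values. For each of the $2^{J-j}$ subchains of order $j\geq1$, the increment $(i'-i,t_{i'}-t_i)$ between the starting times of its halves has at most $(3n_j)^{k+1}$ values, by \eqref{order}. Each $\sigma_i$ has $R^{3k}$ values. Since $q_j\le(3/2)^jq_0$, the logarithm of the number of lists is at most
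\[
K\Big(q_J+\sum_{j=1}^J2^{J-j}q_j+2^J\log R\Big)\le K_0\,q_02^J,
\]
where $K_0$ depends only on $k$.

Condition on $\Omega$. The law of $y$ is still $m$. By \eqref{order} and \eqref{prod}, each list occurs with probability at most $e^{-cR2^J}$. Therefore
\[
c/5\le\exp\big((K_0q_0-cq_0^2)2^J\big),
\]
which is false for $q_0>K_0/c$ and large $J$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dich}]
The base is Bernoulli \cite{Bow}, so Theorem \ref{A} settles the case $\mu(\tau)\ne0$. If $\mu(\tau)=0$, then $\tau$ is asymptotically Brownian in the range $V$ of its asymptotic covariance \cite{MN,Gou}. If $V\neq0$, Theorem \ref{B} applies, because (M) implies positive entropy. If $V=0$, then $\tau$ is a coboundary, and $F\cong f\times\mathrm{id}$ is not ergodic.
\end{proof}

\section{Proof of Theorem \ref{C}}\label{rank}

\subsection{Rank one}

We use the transience argument familiar from independent sceneries \cite{dHS}. Assume $\mu(\tau)>0$. Realize $\rho$ as a factor of the Poisson flow, and form the skew product with the Poisson flow in the fiber. Let $Q$ be a finite partition depending only on the points in $[-M,M]$. With $\mu$-probability tending to one as $N\to\infty$,
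\[
\sup_{j\le-N}S_j\tau(x)<\inf_{j\ge0}S_j\tau(x)-2M .
\]
For such $x$, the sequences $(Q_j)_{j\le-N}$ and $(Q_j)_{j\ge0}$ are independent. So \eqref{gap} holds, and the Poisson skew product is ergodic by Lemma \ref{auto}. These partitions are dense, so every finite partition of $Y$ is relatively vwB by Theorem \ref{thou}(a). By \eqref{lip} and Lemma \ref{auto}, $h(F)<\infty$. Theorem \ref{thou}(b) gives (a). \qed

\subsection{Rank two}

Let $g_t$ be the geodesic flow on the unit tangent bundle $Z$ of a closed hyperbolic surface, with Liouville measure $\nu$. A sufficiently slow cocycle escapes Theorem \ref{B}.

\begin{lemma}\label{slow}
There is a stationary process $w\in\{0,\pm1\}^\Z$ such that $\sum_{0\le i<n}w_i=o(\sqrt n)$ almost surely and $(w,z)\mapsto(\sigma w,g_{w_0}z)$ is Bernoulli, where $\sigma$ is the shift.
\end{lemma}

\begin{proof}
Let $P_1,P_2,\dots$ be a refining and generating sequence of finite partitions of $Z$. We choose integers $R_j\ge2R_{j-1}$ inductively. Let $P_j'$ be the join of the $g_{-t}P_j$ over the integers $0\le t\le R_1+\dots+R_{j-1}$. Let $U$ be uniform on $\{0,\dots,R_j-1\}$. By the ergodic theorem, we can take $R_j$ so large that the law of $P_j'(g_Uz)$ is within $1/j$ of the $\nu$-distribution of $P'_j$, in total variation and on average over $z$. Put $p_j=2^{-j^2}R_j^{-2}$.

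Independently for each $n\in\Z$, give $n$ the level $j\ge1$ with probability $p_j$, and no level otherwise. A time $n$ of level $j$ carries a uniform label $U_n\in\{0,\dots,R_j-1\}$. Let $\psi_j(n)$ be the label of the last time $\le n$ of level $j$, and put
\[
\phi_n=\sum_j\big(\psi_j(n+1)-\psi_j(n)\big).
\]
Then $\mathbb E|\phi_0|\le\sum p_jR_j<1$. Moreover $|\phi_0+\dots+\phi_{n-1}|\le2R_J$, where $J$ is the highest level in $[1,n]$. Since $\sum p_jR_j^2<\infty$, this is $o(\sqrt n)$ almost surely.

We claim that the skew product with fiber maps $g_{\phi_0}$ is Bernoulli. Let $z_n$ be its fiber coordinate at time $n$. Fix $j$, put $\Psi_j=\psi_1+\dots+\psi_j$, and write
\[
z_n=g_{\Psi_{j-1}(n)}\,g_{\psi_j(n)}\,\hat z_n .
\]
The point $\hat z_0$ has law $\nu$ and is independent of the base. The sequence $\hat z_n$ moves only at times of level greater than $j$, by amounts determined by the labels of those levels.

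Condition on all levels, on the labels of level other than $j$, and on $\hat z_0$. Independently at each time $i$ of level $j$, couple $U_i$ with a point $\zeta_i\sim\nu$ so that $P_j'(\zeta_i)=P'_j(g_{U_i}\hat z_i)$ with maximal probability. Put $\tilde z_n=g_{\Psi_{j-1}(n)}\zeta_i$, where $i$ is the last time $\le n$ of level $j$. The $\zeta_i$ are independent with law $\nu$, whatever the conditioning data. So the process formed by $\tilde z_n$ and the levels and labels below $j$ is a factor of an independent process. Furthermore
\[
\mathbb P\big(P_j(\tilde z_n)\ne P_j(z_n)\big)\le\frac1j+\frac1{p_j}\sum_{l>j}p_l\longrightarrow0\qquad(j\to\infty).
\]
Thus, for each $j_0$, the process formed by $P_{j_0}(z_n)$ and the levels and labels up to $j_0$ is a $\bar d$-limit of Bernoulli processes. These processes increase and generate, which proves the claim.

It remains to bound the steps. The stationary queue $q_n=\sup_{i\le n}\sum_{i\le l<n}(|\phi_l|-1)$ satisfies $q_{n+1}=(q_n+|\phi_n|-1)^+$. Since $\mathbb E|\phi_0|<1$, it vanishes at arbitrarily early times. Set $e_n=0$ whenever $q_n=0$, and continue by
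\[
w_n=\operatorname{sign}(e_n+\phi_n),\qquad e_{n+1}=e_n+\phi_n-w_n .
\]
This is consistent because $|e_n|\le q_n$, and it makes $w$ cohomologous to $\phi$. The system in the statement is therefore a factor of a Bernoulli system. The $w$-walk always steps towards the $\phi$-walk. So it stays in the convex hull of the positions taken by the latter since the last negative zero of $q$, which gives the bound $o(\sqrt n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(b)]
Let $h$ be a $C^\infty$ diffeomorphism of $S^2$ with a horseshoe on the six symbols $\{0,\pm1\}\times\{1,\sqrt2\}$. Choose smooth functions $w$ and $r>0$ on $S^2$ that equal the two components of the zeroth symbol on the horseshoe. Give the first components the law from Lemma \ref{slow}, and let the second be independent fair coin tosses. Let $Y$ be the suspension of $(p,z)\mapsto(hp,g_{w(p)}z)$ under the roof $r(p)$, with the resulting measure $m$. The suspension flow commutes with the flow $g_s$ in the coordinate $z$. Together they define a locally free $C^\infty$ action $\rho_{(t,s)}$.

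By Lemma \ref{slow}, $\rho_{(t,0)}$ is isomorphic to a special flow over a Bernoulli shift with finite alphabet. Its roof depends on the zeroth symbol and takes the values $1$ and $\sqrt2$. Such a flow is weakly mixing, hence Bernoulli \cite{Orn,Rat}.

Let $f$ be a hyperbolic automorphism of $\mathbb T^2$, and let $\tau(x)=(1,\cos2\pi x_1)$. The second component has mean zero and is nonzero at the fixed point $0$. It is thus not a coboundary, and is asymptotically Brownian in $\R$. Let $h_t$ be the suspension flow of $h$ under $r$. Measurably,
\[
F(x,u,z)=\big(fx,\ h_1u,\ g_{\cos2\pi x_1+W(u)}z\big),
\]
where $W(u)$ is the sum of $w$ over the roof crossings in unit time. Since $S_nW=o(\sqrt n)$, the cocycle $\cos2\pi x_1+W(u)$ over $f\times h_1$ is asymptotically Brownian in $\R$. By Theorem \ref{B}, $F$ is not Bernoulli.
\end{proof}

\section{Proof of Theorem \ref{D}}\label{srb}

We remove entropy by imposing three-term relations that no pair of short windows can detect. The device is related to Ledrappier's three-dot system \cite{Led} and to Flaminio's $k$-fold independent processes of zero entropy \cite{Fla}.

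\begin{proposition}\label{proc}
There is a stationary process $a\in\{0,1\}^\Z$ that has zero entropy, is not loosely Bernoulli, and satisfies:
\begin{itemize}
\item[(I)] for every $\ell$, its restrictions to two intervals of length $\ell$ at distance at least $24\ell$ are independent.
\end{itemize}
\end{proposition}

\begin{proof}
Call $a$ \emph{local} if $a_i=\psi(u_{i-R},\dots,u_{i+R})$ for some $R$ and $\psi$, where the $u_i$ are independent and uniform on $[0,1]$. Let $\ed$ be the least number of insertions and deletions turning one word into another. For $0<\alpha<1$ consider the property:
\begin{itemize}
\item[(S$_\alpha$)] for some $c>0$, all large $n$ and all words $w$, \ $\mathbb P(\ed(a_{[0,n)},w)\le\alpha n)\le e^{-cn}$.
\end{itemize}
It implies positive entropy. By counting, fair coin tosses satisfy (S$_{\alpha_0}$) for some $\alpha_0>0$. They are also local and satisfy (I).

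Let $a$ be local, with entropy $h$, and satisfy (I) and (S$_\alpha$). Let $0<\eta<\alpha$. For every large even $L$ we construct a local process $a'$ which satisfies (I) and (S$_{\alpha-\eta}$), has entropy at most $(1-10^{-4})h$, and has the same law as $a$ on intervals of length $L/2$.

\emph{Construction.} A block $u\in[0,1]^L$ determines an $a$-word $\mathsf Z(u)$ of length $L-2R$. Choose a function $U(u)$, uniform on $[0,1)$, such that each value of $\mathsf Z$ corresponds to an interval of values of $U$. Put $M=\lfloor e^{hL/2}\rfloor$ and $\iota=\lfloor MU\rfloor\in\Z/M\Z$. Then $\iota$ is uniform. A word of probability at most $1/M$ is compatible with at most two values of $\iota$. So $H(\iota\mid \mathsf Z)=o(L)$, by the Shannon--McMillan theorem.

Mark each site independently with probability $1/L$. A marked site $i$ is \emph{active} if $(i,i+5L)$ contains no mark. Active sites have density at least $e^{-6}/L$. For each active $i$ let $B_e=[i+2eL,i+(2e+1)L)$, $e=0,1,2$. Replace $u_{B_2}$ by a fresh uniform block conditioned on
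\[
\iota(u_{B_2})=\iota(u_{B_0})+\iota(u_{B_1}).
\]
Call the new sequence $u'$, and let $a'$ be its image under the code $\psi$. If $L\ge4R$, then $a'$ is local with radius $6L$.

\emph{Independence.} The three blocks of a triple remain uniform and pairwise independent. Different triples are disjoint, and an interval of length $L$ meets at most one block of each. So, given the marks, $u'$ is independent and uniform on any union of two such intervals. Hence $a'$ and $a$ have the same law on any union of two intervals of length $L/2$. This gives (I) for $\ell\le L/2$. For $\ell>L/2$ the distance exceeds $12L$, and (I) follows from locality.

\emph{Entropy.} Condition on the marks, which cost $o(1)$ per site as $L\to\infty$. Cut $\Z$ at the ends of all blocks, and set aside $R$ symbols on each side of each cut. There are $O(1/L)$ cuts per site, and each remaining piece of $a'$ has the law of an $a$-word. The entropies of all the pieces therefore add up to at most $h+o(1)$ per site. But the three words of a triple satisfy
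\[
I(\mathsf Z_2;\mathsf Z_0,\mathsf Z_1)\ge\log M-3H(\iota\mid \mathsf Z)\ge hL/3 .
\]
So $a'$ has entropy at most $h-e^{-6}h/3+o(1)\le(1-10^{-4})h$.

\emph{Separation.} Put $l=L/2$ and $N=\lfloor n/l\rfloor$, with $n$ large. Cut $a'_{[0,n)}$ into words $v_1,\dots,v_N$ of length $l$ and a remainder. Suppose that $\ed(a'_{[0,n)},w)\le(\alpha-\eta)n$. Then $|w|\le2n$, and an optimal alignment cuts $w$ into $w_1,\dots,w_N$ and a remainder, in one of at most $(10l)^N$ ways. At least $\eta N/2$ indices satisfy $\ed(v_i,w_i)\le\alpha l$, and at least $\eta N/52$ of them are congruent modulo $26$. Words $v_i$ with congruent indices are independent, each with the law of $a_{[0,l)}$. The probability is thus at most
\[
(10l)^N\,2^N\,e^{-cl\eta N/52}\le e^{-N}
\]
if $L$ is large. This is (S$_{\alpha-\eta}$).

\emph{The limit.} Starting from coin tosses, iterate to obtain processes $a^{(j)}$ satisfying (S$_{\alpha_0/2}$), with entropies $h_j\to0$. In passing from $a^{(j)}$ to $a^{(j+1)}$, take $l_j=L/2>l_{j-1}$ so large that
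\[
H\big(a^{(j)}_{[0,l_j)}\big)\le2h_jl_j,\qquad\sup_w\mathbb P\big(\ed(a^{(j)}_{[0,l_j)},w)\le\alpha_0l_j/2\big)\le1/j .
\]
All later processes have the same law on $[0,l_j)$. So the limit process exists and satisfies (I) and both bounds. It is mixing by (I), and has zero entropy by the first bound. In a loosely Bernoulli process of zero entropy, most words of length $n$ are within edit distance $o(n)$ of a single word \cite{Fel,ORW}. The second bound excludes this.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}]
A H\"older function on $\{0,1\}^\Z$ is uniformly within $O(e^{-cn})$ of a function of the coordinates in $[-n/60,n/60]$. So (I) implies exponential mixing. The process is mixing and nonconstant, hence its law is nonatomic. The coding of the horseshoe of a diffeomorphism $h$ of $S^2$ is H\"older, and it carries this law to a measure $\nu$ as in (a).

For (b), let $A$ be a hyperbolic automorphism of $\mathbb T^2$. Choose a smooth roof $r>0$ such that the suspension flow $\varphi_t$ of $A$ has two closed orbits of incommensurable lengths. It is a topologically mixing $C^\infty$ Anosov flow in dimension three, so its invariant volume is exponentially mixing by \cite{TZ}. Let $\rho_t$ be the suspension of $h\times A$ under the same roof, with the measure induced by $\nu\times\mathrm{Leb}$. In a fundamental domain,
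\[
\rho_t(p,u)=(h^{N_t(u)}p,\varphi_tu),\qquad N_t(u)\ge t/\max r-1 .
\]
For a Lipschitz observable $g$, the function $\bar g(u)=\int g(p,u)\rd\nu(p)$ is Lipschitz on the suspension of $A$, because $\nu$ is invariant. Applying (a) for each fixed $u$ gives
\[
\int g_1\cdot g_2\circ\rho_t=\int\bar g_1\cdot\bar g_2\circ\varphi_t+O\big(e^{-ct}\|g_1\|_{\Lip}\|g_2\|_{\Lip}\big).
\]
Hence $\rho_t$ is exponentially mixing. If $\rho_1$ were Bernoulli, the cross-section $h\times A$ and its factor $(h,\nu)$ would be loosely Bernoulli, contrary to Proposition \ref{proc}.
\end{proof}

\end{document}
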